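# A short proof of log-log stability for the Calderón problem with partial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the global stability theorem of Caro, Dos Santos Ferreira and Ruiz. After the projective change of variables $x\mapsto(x'/x_n,1/x_n)$, the partial data control the ordinary Fourier transform of the potential in a cone. The three-lines theorem then finishes the proof, and no ray transform is needed. The same argument improves the exponent from $2\sigma/(3+3\sigma)$ to $\sigma$ and allows the Dirichlet data to be restricted to a neighbourhood of the back face.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded open set with smooth boundary and outer unit normal $\nu$. Let $x_0$ lie outside the convex hull of $\overline\Omega$. The back face $\Gamma_+$ and the front face $\Gamma_-$ are
$$\Gamma_\pm=\{x\in\partial\Omega:\ \pm(x-x_0)\cdot\nu(x)\ge0\}.$$
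Fix cutoffs $\chi_\pm\in C^\infty(\partial\Omega)$ equal to $1$ near $\Gamma_\pm$, and fix $M>0$.

Call $q\in L^\infty(\Omega;\mathbb C)$ *admissible* if $\|q\|_{L^\infty}\le M$ and $0$ is not a Dirichlet eigenvalue of $-\Delta+q$. Potentials are extended by zero to $\mathbb R^n$. The Dirichlet-to-Neumann map $\Lambda_q:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ sends $u|_{\partial\Omega}$ to $\partial_\nu u$, where $(\Delta-q)u=0$. Operator norms are taken between these two spaces.

**Theorem.** *Let $\sigma>0$. There is a constant $C$, depending only on $\Omega,x_0,\chi_\pm,M,\sigma$, with the following property. If $q_1,q_2$ are admissible, $\|q_j\|_{H^\sigma(\mathbb R^n)}\le M$, and*
$$\|\chi_-(\Lambda_{q_1}-\Lambda_{q_2})\chi_+\|\le\varepsilon,\qquad 0<\varepsilon\le e^{-e},$$
*then*
$$\|q_1-q_2\|_{L^2(\Omega)}\le C\,(\log|\log\varepsilon|)^{-\sigma}.$$

### Previous results

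With full data, uniqueness is due to Sylvester and Uhlmann [SU], and logarithmic stability to Alessandrini [A]. For a source $x_0$ at infinity, Bukhgeim and Uhlmann [BU] proved uniqueness and Heck and Wang [HW] proved log-log stability; see also [CKS].

For a finite source, uniqueness is due to Kenig, Sjöstrand and Uhlmann [KSU]. Their final step, based on analytic microlocal analysis, was replaced by an argument with the two-plane transform in [DKSjU], and with geodesic ray transforms in [DKSaU, KS].

Caro, Dos Santos Ferreira and Ruiz proved local stability for $n=3$ in [CDR1]. They then proved the global estimate [CDR2, Theorem 1.1]
$$\|q_1-q_2\|_{L^2(\Omega)}\le C\,\big|\log|\log\varepsilon|\big|^{-\frac{2\sigma}{3+3\sigma}},\qquad \varepsilon=\|\chi_-(\Lambda_{q_1}-\Lambda_{q_2})\|,\tag{1}$$
for $0<\sigma<1/2$ and admissible potentials with $\|q_j\|_{L^\infty}+\|q_j\|_{H^\sigma}\le M$.

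To my knowledge, (1) is the best previous estimate in this setting, and its known proofs go through the attenuated geodesic ray transform. The magnetic version [PRT] takes that route. So does the recent paper [ZY], which restricts the inputs to the back face by constructing reflected waves, for $n=3$ and potentials known near the boundary. The uniqueness result for smooth metrics from one boundary patch announced in [O] is qualitative and does not give (1).

### What is new

The Theorem contains (1). Take $\chi_+\equiv1$, and note that $\log|\log\varepsilon|\ge1$ and $\sigma>2\sigma/(3+3\sigma)$. The case $\varepsilon=0$ follows by a limit. As usual, (1) is to be read as a modulus of continuity at $\varepsilon=0$, since its right side also tends to zero as $\varepsilon\to1$ or $\varepsilon\to\infty$. On any range where that right side is bounded below, (1) is just the a priori bound.

The main contribution is the proof. It rests on two observations.

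1. The functions $x_n^{1-n/2}\exp(-i(\xi'\cdot x'+\xi_n)/x_n)$ are amplitudes for the logarithmic phases of [KSU], for all $\xi$ in a cone. Using them gives a Fourier transform directly. This removes from [CDR2] the quasimodes on the sphere, the attenuated ray transform, its pseudodifferential normal operator, the perturbation in the attenuation, and the ensuing interpolations.

2. One Carleman inequality, with the observed term measured in $H^{-1/2}$, gives by duality both special solutions, together with the supports and $H^{1/2}$ bounds of their traces. No reflected waves are needed, and no unmeasured boundary term appears in the final identity.

The Carleman inequality is proved below from the divergence theorem. No result from the inverse problems literature is assumed. The better exponent and the restriction of the inputs, which [CDR2] anticipated but did not prove, take no extra work.

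**Borrowed ideas.** Carleman estimates with boundary terms and their use by duality come from [BU, KSU]. The complex coordinate $z$ and the idea of moving the source come from [KSU, DKSjU]. Solutions with prescribed boundary support appear in [KSU, NS, KS]. Continuing a Fourier transform from a cone is the strategy of [BU, HW]. Our change of variables is suggested by the classical projective invariance of the Radon transform [GGG].

## 2. Conventions

After a rigid motion, $x_0=0$ and $\overline\Omega\subset\{x_n>0\}$. Write $x=(x',x_n)$. The compact set $\operatorname{supp}(1-\chi_\pm)$ does not meet $\Gamma_\pm$. Hence there is $\delta\in(0,1)$ such that
$$\mp(x-a)\cdot\nu(x)\ge\delta\qquad\text{whenever }|a|\le\delta\text{ and }\chi_\pm(x)\ne1.\tag{2}$$

Throughout, $a$ is a point with $a_n=0$ and $|a|\le\delta$, and
$$p=x-a,\qquad r=|p|.$$
On $\overline\Omega$, the function $r$ lies between two positive constants independent of $a$. The parameter $\tau$ is real with $|\tau|\ge1$, and
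$$\chi=\chi_+\ \text{ if }\tau>0,\qquad \chi=\chi_-\ \text{ if }\tau<0.$$

Constants depend only on the data listed in the Theorem. For functions, $\|\cdot\|$ is the $L^2(\Omega)$ norm and $|\cdot|_s$ is the $H^s(\partial\Omega)$ norm. The pairing $\langle\cdot,\cdot\rangle$ on $\partial\Omega$ is bilinear.

Put $X=H^2(\Omega)\cap H^1_0(\Omega)$. We use the following textbook facts. Elliptic regularity and the trace theorem give
$$|\partial_\nu w|_{1/2}\le C\|\Delta w\|,\qquad w\in X.\tag{3}$$
If $q$ is admissible and $L=\Delta-q$, then $L:X\to L^2(\Omega)$ is onto, and the Dirichlet problem for $L$ with data in $H^{1/2}$ has a unique solution in $H^1$. We never use a bound on $L^{-1}$, so the constants do not depend on the distance from $0$ to the spectrum. Finally, Green's formula reads
$$\int_\Omega u\,Lw=\int_\Omega w\,Lu+\langle\partial_\nu w,u\rangle\qquad(w\in X,\ u\in H^1,\ \Delta u\in L^2).\tag{4}$$

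## 3. The Carleman inequality

**Lemma 1.** *There is $\tau_0\ge1$ such that, for $|\tau|\ge\tau_0$, $\|q\|_{L^\infty}\le M$ and $w\in X$,*
$$|\tau|\,\|r^\tau w\|+|\tau|^{1/2}\,|r^\tau\partial_\nu w|_0\le C\|r^\tau(\Delta-q)w\|+e^{C|\tau|}\,|\chi\partial_\nu w|_{-1/2}.$$

*Proof.* It suffices to treat $q=0$, because the error $CM\|r^\tau w\|$ is absorbed by the left side when $\tau_0$ is large.

Put $v=r^\tau w$, and let $Dv=p\cdot\nabla v+\frac{n-2}2v$ be the Rellich–Pohozaev multiplier. Direct differentiation gives
$$r^\tau\Delta w=\Delta v+\tau^2r^{-2}v-2\tau r^{-2}Dv\tag{5}$$
and the three identities
$$\begin{aligned}
2\operatorname{Re}(\Delta v\,\overline{Dv})&=\operatorname{div}\big(2\operatorname{Re}(\overline{Dv}\,\nabla v)-|\nabla v|^2p\big),\\
2\operatorname{Re}(r^{-2}v\,\overline{Dv})&=\operatorname{div}(r^{-2}|v|^2p),\\
2\operatorname{Re}(v\,\overline{Dv})&=\operatorname{div}(|v|^2p)-2|v|^2.
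\end{aligned}$$
On $\partial\Omega$ we have $v=0$ and $\nabla v=(\partial_\nu v)\nu$. The integrals of these three expressions over $\Omega$ are therefore
$$\int_{\partial\Omega}(p\cdot\nu)|\partial_\nu v|^2,\qquad 0,\qquad -2\|v\|^2,$$
respectively. The third gives $\|v\|\le\|Dv\|$.

Multiply (5) by $-2\tau\overline{Dv}$, integrate, and take real parts:
$$\begin{aligned}
4\tau^2\|r^{-1}Dv\|^2-\tau\int_{\partial\Omega}(p\cdot\nu)|\partial_\nu v|^2
&=-2\tau\operatorname{Re}\int_\Omega r^\tau\Delta w\,\overline{Dv}\\
&\le\tau^2\|r^{-1}Dv\|^2+\|r^{\tau+1}\Delta w\|^2.
\end{aligned}$$
By (2), $-\tau\,p\cdot\nu\ge|\tau|(\delta-C|\chi|^2)$ on $\partial\Omega$. Since $\partial_\nu v=r^\tau\partial_\nu w$, we obtain
$$\tau^2\|r^\tau w\|^2+|\tau|\,|r^\tau\partial_\nu w|_0^2\le C\|r^\tau\Delta w\|^2+e^{C|\tau|}|\chi\partial_\nu w|_0^2.\tag{6}$$

By duality and (3),
$$|\chi\partial_\nu w|_0^2\le|\chi\partial_\nu w|_{1/2}\,|\chi\partial_\nu w|_{-1/2}\le e^{C|\tau|}\|r^\tau\Delta w\|\,|\chi\partial_\nu w|_{-1/2}.$$
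So the last term of (6) is at most $\|r^\tau\Delta w\|^2+e^{C|\tau|}|\chi\partial_\nu w|_{-1/2}^2$, with a larger $C$. Taking square roots proves the lemma. ∎

## 4. Special solutions

Let $y$ be a unit vector with $y_n=0$. On the half-space $\{x_n>0\}$ define
$$\rho=|p-(p\cdot y)y|,\qquad z=p\cdot y+i\rho.$$
Thus $\rho\ge x_n>0$ is the distance to the line $a+\mathbb Ry$. The principal power $z^\tau$ is smooth, and $|z^\tau|=r^\tau$.

**Lemma 2.** *Let $q$ be admissible, let $|\tau|\ge\tau_0$, and let $b\in C^2(\overline\Omega)$ satisfy*
$$y\cdot\nabla b=0,\qquad p\cdot\nabla b=-\tfrac{n-2}2\,b.\tag{7}$$
*Then $(\Delta-q)u=0$ has a solution $u=z^\tau(b+h)\in H^1(\Omega)$ with $u|_{\partial\Omega}=\chi f$, where*
$$\|h\|\le C|\tau|^{-1/2}\|b\|_{C^2},\qquad |f|_{1/2}\le e^{C|\tau|}\|b\|_{C^2}.$$
*The constants are independent of $a$ and $y$.*

*Proof.* Normalize $\|b\|_{C^2}=1$ and put $L=\Delta-q$. We have $\nabla z\cdot\nabla z=0$ and $\Delta z=i(n-2)/\rho$. Since $p=(p\cdot y)y+\rho\nabla\rho$, condition (7) gives
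$$2\nabla z\cdot\nabla b=-i(n-2)b/\rho=-b\,\Delta z.$$
Hence $L(z^\tau b)=z^\tau Lb$.

By (4) and Lemma 1, every $w\in X$ satisfies
$$\begin{aligned}
\Big|\int_\Omega b\,z^\tau Lw\Big|&=\Big|\int_\Omega z^\tau w\,Lb+\langle\partial_\nu w,z^\tau b\rangle\Big|\\
&\le C|\tau|^{-1/2}\|z^\tau Lw\|+e^{C|\tau|}|\chi\partial_\nu w|_{-1/2}.
\end{aligned}$$

Give $L^2(\Omega)\times H^{-1/2}(\partial\Omega)$ the norm $(g,k)\mapsto C|\tau|^{-1/2}\|g\|+e^{C|\tau|}|k|_{-1/2}$. We have just shown that the functional $(g,k)\mapsto\int_\Omega bg$ has norm at most $1$ on the subspace of pairs $(z^\tau Lw,\chi\partial_\nu w)$. Extend it from this subspace by the Hahn–Banach theorem. This yields $h\in L^2(\Omega)$ and $f\in H^{1/2}(\partial\Omega)$, with the stated bounds, such that
$$\int_\Omega b\,z^\tau Lw=-\int_\Omega h\,z^\tau Lw+\langle\chi\partial_\nu w,f\rangle\qquad(w\in X).$$

Let $u\in H^1(\Omega)$ solve $Lu=0$ with trace $\chi f$. By (4), the last pairing equals $\int_\Omega u\,Lw$. Therefore
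$$\int_\Omega\big(u-z^\tau(b+h)\big)Lw=0\qquad(w\in X).$$
Since $L$ maps $X$ onto $L^2(\Omega)$, we conclude that $u=z^\tau(b+h)$. ∎

## 5. Proof of the Theorem

Put $N=|\log\varepsilon|$. We may assume that $N$ exceeds any fixed constant, since otherwise the a priori bound proves the Theorem.

The map
$$\Phi(x)=(x'/x_n,\ 1/x_n)$$
is a smooth involution of $\{x_n>0\}$ with $|\det\Phi'(x)|=x_n^{-n-1}$. Define
$$Q=\big(x_n^3(q_1-q_2)\big)\circ\Phi,$$
extended by zero. It is supported in the fixed compact set $\Phi(\overline\Omega)$, and $\|Q\|_{L^\infty}\le C$. Its Fourier transform is therefore entire, with
$$|\widehat Q(\zeta)|\le Ce^{C|\zeta|},\qquad\zeta\in\mathbb C^n.\tag{8}$$
Changing variables gives
$$\widehat Q(\xi)=\int_\Omega(q_1-q_2)\,b_0\,b_\xi\,dx,\qquad\text{where}\quad b_\xi(x)=x_n^{1-n/2}e^{-i\xi\cdot\Phi(x)}.\tag{9}$$

### Step 1. Frequencies in a cone

Let $\xi\in\mathbb R^n\setminus\{0\}$ satisfy $|\xi_n|\le\delta|\xi'|$. Choose
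$$a=\big(-\xi_n\xi'/|\xi'|^2,\ 0\big),$$
so that $|a|\le\delta$. Since $n\ge3$, we can also choose a unit vector $y=(y',0)$ with $y'\cdot\xi'=0$. With $p=x-a$ we have $p_n=x_n$ and
$$\xi\cdot\Phi(x)=\frac{\xi'\cdot x'+\xi_n}{x_n}=\frac{\xi'\cdot p'}{p_n}.$$
Thus $b_0$ and $b_\xi$ are homogeneous of degree $1-n/2$ in $p$ and constant in the direction $y$. In other words, both satisfy (7). Also $\|b_\xi\|_{C^2(\overline\Omega)}\le C(1+|\xi|)^2$.

For $\tau\ge\tau_0$, Lemma 2 gives solutions of $(\Delta-q_j)u_j=0$ of the form
$$u_1=z^\tau(b_0+h_1),\qquad u_2=z^{-\tau}(b_\xi+h_2),$$
with traces $\chi_+f_1$ and $\chi_-f_2$.

Let $\tilde u$ solve $(\Delta-q_2)\tilde u=0$ with trace $\chi_+f_1$. Apply (4) with $L=\Delta-q_2$, $u=u_2$ and $w=u_1-\tilde u$. Here $Lw=(q_1-q_2)u_1$, and $w\in X$ by elliptic regularity. We obtain Alessandrini's identity
$$\int_\Omega(q_1-q_2)(b_0+h_1)(b_\xi+h_2)=\big\langle\chi_-(\Lambda_{q_1}-\Lambda_{q_2})\chi_+f_1,\ f_2\big\rangle.$$
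By (9) and the bounds of Lemma 2,
$$|\widehat Q(\xi)|\le C(1+|\xi|)^2\big(\tau^{-1/2}+e^{C_1\tau}\varepsilon\big).$$
Take $\tau=N/(2C_1)$, which is at least $\tau_0$ for large $N$. Then $e^{C_1\tau}\varepsilon=e^{-N/2}$, so
$$|\widehat Q(\xi)|\le C(1+|\xi|)^2N^{-1/2}\qquad\text{for }|\xi_n|\le\delta|\xi'|.\tag{10}$$

### Step 2. All frequencies

Put $\beta=\arctan\delta$, and define $T>0$ by $\beta\cosh T=\pi/2$. Write an arbitrary $\xi\in\mathbb R^n$ as
$$\xi=\lambda(\omega\cos\alpha,\ \sin\alpha),\qquad\lambda=|\xi|,\quad\omega\in S^{n-2},\quad|\alpha|\le\pi/2.$$
Consider the entire function
$$G(s)=\widehat Q\big(\lambda\omega\cos(\beta\cos s),\ \lambda\sin(\beta\cos s)\big).$$

On the strip $0\le\operatorname{Im}s\le2T$, the function $\cos s$ is bounded, so (8) gives $|G|\le Ce^{C\lambda}$. For real $s$ we have $|\beta\cos s|\le\beta$, so (10) applies and gives $|G(s)|\le Ce^{C\lambda}N^{-1/2}$. By Hadamard's three-lines theorem,
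$$|G(s)|\le Ce^{C\lambda}N^{-1/4}\qquad\text{for }0\le\operatorname{Im}s\le T.$$

Along the polygonal path $iT\to0\to\pi\to\pi+iT$, the quantity $\beta\cos s$ is real and runs from $\pi/2$ to $-\pi/2$. At some point of the path it equals $\alpha$, and there $G(s)=\widehat Q(\xi)$. Hence
$$|\widehat Q(\xi)|\le Ce^{C|\xi|}N^{-1/4}\qquad\text{for all }\xi\in\mathbb R^n.\tag{11}$$

### Step 3. Plancherel

Multiplication by a smooth function and composition with a diffeomorphism are bounded on Sobolev functions supported in a fixed compact set. Thus $\|Q\|_{H^\sigma(\mathbb R^n)}\le C$ and $\|q_1-q_2\|\le C\|Q\|_{L^2(\mathbb R^n)}$.

In Plancherel's formula, use (11) for $|\xi|\le R$ and the $H^\sigma$ bound for $|\xi|>R$. For every $R>0$ this gives
$$\|q_1-q_2\|\le C\big(e^{C_2R}N^{-1/4}+R^{-\sigma}\big).$$
With $R=(\log N)/(8C_2)$ we conclude that
$$\|q_1-q_2\|\le C\big(N^{-1/8}+(\log N)^{-\sigma}\big)\le C(\log|\log\varepsilon|)^{-\sigma}.\qquad∎$$

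**Remark.** The $H^\sigma$ bound was used only in Step 3. If $\chi_-(\Lambda_{q_1}-\Lambda_{q_2})\chi_+=0$, letting $N\to\infty$ in (11) gives $q_1=q_2$. So the argument also proves the uniqueness theorem of [KSU] for bounded potentials.
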